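\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[1]{\medskip\textbf{#1}}
\newcommand{\st}[1]{\smallskip\textsc{#1}}
\newcommand{\done}{\hfill$\boxtimes$}

\begin{document}

\begin{center}
{\Large\bf Hartogs domains, Hua polynomials,\\[3pt]
and zeros of Bergman kernels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Let $D\subset\C^d$ be an irreducible bounded symmetric domain and let
$N(z,u)$ be its generic norm. For a ball of rectangular matrices,
$N(z,u)=\det(1-zu^*)$. We study the {\it Cartan--Hartogs domains}
$$
D(m,\mu)=\bigl\{(z,\zeta)\in D\times\C^m:\ |\zeta|^2<N(z,z)^\mu\bigr\},
\qquad m=1,2,\dots,\quad \mu>0 .
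$$
A domain is called a {\it Lu Qi-keng domain} if its Bergman kernel has no
zeros (see \cite{Lu} and the survey \cite{Boa}). The problem is to decide
which of the domains $D(m,\mu)$ have this property, see \cite{Yin}. Their
kernels are known in closed form \cite{YLR}, but one still has to locate
the roots of a polynomial of degree $d$ depending on $D$, $m$, $\mu$. If
$D$ is a Euclidean ball, then $D(m,\mu)$ is a complex ellipsoid, and both
answers occur already in this case \cite{BFS}.

In 2007 Demmad-Abdessameud \cite{DA} solved the problem for $d\le4$. Her
results lead to the following conjectural picture for an arbitrary $D$.

\smallskip

(I) There is an integer $m_D$ such that $D(m,\mu)$ is a Lu Qi-keng domain
for all $\mu$ if and only if $m\ge m_D$.

(II) For $m<m_D$, the exponents $\mu$ giving Lu Qi-keng domains form an
interval $0<\mu\le\mu_m$.

\smallskip

In higher dimensions it is known that the kernel has no zeros if $\mu$ is
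fixed and $m$ is sufficiently large. See Zhang and Yin \cite{ZY} for
ellipsoids, Ahn and Park \cite{AP} for symmetric bases, and Ishi, Park and
Yamamori \cite{IPY} for homogeneous bases. Yamamori \cite{Yam} proved that
there is a threshold in $m$ for the unbounded domains
$|\zeta|^2<e^{-\mu|z|^2}$, where $\mu$ plays no role.

We obtain three results.

\smallskip

1) Statement (I) is true, and {\it the threshold depends only on the
dimension of the base} (Theorem 4.1). It equals the least integer
$m=m_0(d)\ge1$ for which the Taylor coefficients of
$$
e^{m\eps}(1+e^\eps)^{-m-1}
$$
at $\eps=0$ are nonnegative up to order $d$. This holds for all bounded
homogeneous bases. The sequence $m_0(d)$ starts with $1,3,6,8,11$, and
$$
m_0(d)\le\lceil\kappa d\rceil,\qquad \lim_{d\to\infty}m_0(d)/d=\kappa,
$$
where $\kappa=3.591\dots$ is the root of $\kappa(\ln\kappa-1)=1$.

2) Statement (II) is true for $m\ge m_0(d-1)$, and $\mu_m$ is the least
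positive root of an explicit polynomial (Theorem 4.2).

3) In general (II) is false. There is an absolute constant $\delta>0$ such
that, for a base of rank $r$ and $m\le\delta r^2$, the kernel has zeros
{\it for every} $\mu$ (Theorem 5.2).

\smallskip

For $\delta r^2<m<m_0(d-1)$, I do not determine the whole set of
Lu Qi-keng exponents.

The main step is in Section 3. We find as many real intersection points of
two plane curves as the B\'ezout theorem permits, and this excludes certain
complex zeros.

\begin{center}{\large\bf Contents}\end{center}

{\sc
\noindent 1. Preliminaries: Hua polynomials and Bergman kernels

\noindent 2. Real zeros. The numbers $m_0(d)$

\noindent 3. Zeros on the imaginary axis

\noindent 4. Large fibers. Threshold and critical exponent

\noindent 5. Small fibers. Bases of high rank
}

\section{Preliminaries: Hua polynomials and Bergman kernels}

\pt{1.1. Hua polynomials.}
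Let $D$ have rank $r$, characteristic multiplicities $a$, $b$, and genus
$g$. The {\it Hua polynomial} of $D$ is
\begin{equation}\label{hua}
\chi(s)=\prod_{j=1}^r\Bigl(s+1+(j-1)\frac a2\Bigr)_{1+b+(r-j)a},
\end{equation}
where $(y)_k=y(y+1)\cdots(y+k-1)$. Its degree is $d$, and we write
\begin{equation}\label{roots}
\chi(s)=\prod_{i=1}^d(s+\alpha_i),\qquad \alpha_i>0 .
\end{equation}
We need the following classical fact (\cite{Hua}, \cite{FK}, \cite{YLR}).
For $s\ge0$, the space of holomorphic functions that are square integrable
on $D$ with the weight $N(z,z)^s$ has the reproducing kernel
\begin{equation}\label{weighted}
C\,\chi(s)\,N(z,u)^{-g-s},
\end{equation}
where $C>0$ does not depend on $s$. The function $N$ has no zeros on
$D\times D$.

Now let $D\subset\C^d$ be an arbitrary bounded homogeneous domain. In this
case we denote by $N$ the reciprocal of its Bergman kernel, put $g=1$, and
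define $D(m,\mu)$ as before. By \cite{IPY}, formula \eqref{weighted}
remains valid with a polynomial $\chi$ of the form \eqref{roots}. In
Sections 1--4 we use only \eqref{roots} and \eqref{weighted}.

\pt{1.2. The kernel of $D(m,\mu)$.}
Put $\beta_i=\alpha_i/\mu$ and
\begin{equation}\label{H}
H_m(t)=\sum_{k=0}^\infty\binom{k+m}{k}\prod_{i=1}^d(k+m+\beta_i)\,t^k .
\end{equation}

\st{Proposition 1.1.} (\cite{YLR}, \cite{DA}, \cite{IPY})
{\it $D(m,\mu)$ is a Lu Qi-keng domain if and only if $H_m$ has no zeros in
the disc $|t|<1$.}

\st{Proof.}
A square integrable holomorphic function on $D(m,\mu)$ is an orthogonal sum
of terms $f_\nu(z)\zeta^\nu$, where $\nu$ is a multi-index. The squared
norm of such a term is
$$
\frac{\pi^m\nu!}{(|\nu|+m)!}\int_D|f_\nu(z)|^2N(z,z)^{\mu(|\nu|+m)}\,dV(z).
$$
Summing the kernels \eqref{weighted}, we obtain the Bergman kernel
$$
{\rm const}\cdot N(z,u)^{-g-m\mu}H_m(t),\qquad
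t=\langle\zeta,\eta\rangle N(z,u)^{-\mu}.
$$
The Cauchy--Schwarz inequality for reproducing kernels gives
$|N(z,u)|^2\ge N(z,z)N(u,u)$, and so $|t|<1$. Every point of the disc is
obtained already for $z=u$. \done

\pt{1.3. Passage to a half-plane.}
Throughout the paper,
$$
M=m+1,\qquad x=\frac{1+t}{1-t},\qquad L=(x^2-1)\frac d{dx}+Mx .
$$
For $\cc=(c_1,\dots,c_d)\in\C^d$ we define the polynomial
$$
Q(x;\cc)=(L+c_1)\cdots(L+c_d)\,1 .
$$
It is symmetric in $c_1,\dots,c_d$ and affine in each $c_i$. Its total
degree in $(x,\cc)$ is $d$, the coefficient of $x^d$ is $(M)_d$, and the
coefficient of $c_1\cdots c_d$ is $1$. The substitution $x\mapsto-x$
changes the sign of $L$, hence
\begin{equation}\label{sym}
Q(-x;-\cc)=(-1)^dQ(x;\cc).
\end{equation}

We have $2t\,d/dt=(x^2-1)\,d/dx$ and $2t/(1-t)=x-1$. Therefore
$$
2\Bigl(t\frac d{dt}+m+\beta\Bigr)\frac{R(x)}{(1-t)^M}
=\frac{(L+m-1+2\beta)R(x)}{(1-t)^M}
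$$
for any polynomial $R$. Since $\sum\binom{k+m}{k}t^k=(1-t)^{-M}$, we get
\begin{equation}\label{HQ}
H_m(t)=\frac{Q(x;\cc(\mu))}{2^d(1-t)^M},\qquad\text{where}\quad
c_i(\mu)=m-1+\frac{2\alpha_i}\mu .
\end{equation}
Thus {\it $D(m,\mu)$ is a Lu Qi-keng domain if and only if
$Q(x;\cc(\mu))$ has no zeros with $\Re x>0$.}

\pt{1.4. The Grace--Walsh--Szeg\H o theorem.}
We use it in the following form, see \cite[Section 3.4]{RS}.

\st{Theorem 1.2.}
{\it Let $F(c_1,\dots,c_d)$ be a symmetric polynomial, affine in each
variable. Let $\Pi\subset\C$ be an open or a closed half-plane. If
$F(c,\dots,c)\ne0$ for all $c\in\Pi$, then $F$ has no zeros in $\Pi^d$.}

{\small
\pt{1.5. Comments.}
1) The proof of Proposition 1.1 is the usual Forelli--Rudin construction.
The reduction to the roots of a polynomial in a half-plane is contained in
\cite{DA}.

2) The Lu Qi-keng property persists when $m$ increases. Indeed, $H_m$ is a
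constant multiple of the polynomial $(x+1)^MQ$, and $H_{m+1}=H_m'(t)/M$ is
a constant multiple of $(x+1)^2\,dH_m/dx$. It remains to apply the
Gauss--Lucas theorem.
\par}

\section{Real zeros. The numbers $m_0(d)$}

\pt{2.1. Equal parameters.}
Put
$$
J_k(x,c)=(L+c)^k\,1 ,
$$
so that $J_d(x,c)=Q(x;c,\dots,c)$. We have
\begin{equation}\label{gen}
\sum_{k\ge0}J_k(x,c)\frac{\eps^k}{k!}=e^{c\eps}(\cosh\eps-x\sinh\eps)^{-M},
\end{equation}
since the right-hand side satisfies $\partial_\eps F=(L+c)F$ and equals $1$
at $\eps=0$.

\st{Lemma 2.1.} {\it Let $-M<c<M$.}

a) {\it The polynomial $J_k(\cdot,c)$ has $k$ simple zeros in $(-1,1)$.
They are strictly separated by the zeros of $J_{k-1}(\cdot,c)$.}

b) {\it The zeros $x_1(c)<\dots<x_d(c)$ of $J_d(\cdot,c)$ are real analytic
in $c$, and $x_j'(c)<0$.}

c) {\it $J_d(\cdot,c)$ has no positive zeros if and only if $J_k(0,c)\ge0$
for all $k\le d$.}

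\st{Proof.}
a) Let $\rho(x)=(1-x)^{(M+c)/2}(1+x)^{(M-c)/2}$. Then
$$
J_k=(x^2-1)\,\rho^{-1}\,(\rho J_{k-1})' .
$$
By induction, $\rho J_{k-1}$ vanishes at $\pm1$ and at $k-1$ interior
points. We apply the Rolle theorem.

b) Since $\partial_cJ_d=d\,J_{d-1}$, we have
$x_j'=-d\,J_{d-1}/\partial_xJ_d$. By a) and the positivity of the leading
coefficients, $J_{d-1}$ and $\partial_xJ_d$ have the same sign at $x_j$.

c) If $J_d$ has no positive zeros, then by a) the same holds for all $J_k$
with $k\le d$, and so $J_k(0,c)\ge0$. Otherwise take the least $k$ for
which $J_k$ has a positive zero. By a), its remaining $k-1$ zeros are
negative. Hence $J_k(0,c)<0$. \done

\pt{2.2. Definition of $m_0(d)$.}
Define numbers $s_k=s_k(m)$ by
$$
\Phi_m(\eps)=e^{m\eps}\Bigl(\frac2{1+e^\eps}\Bigr)^{m+1}
=\sum_{k\ge0}s_k(m)\frac{\eps^k}{k!}.
$$
Denote by $m_0(d)$ the least integer $m\ge1$ such that $s_k(m)\ge0$ for all
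$k\le d$. Its existence is proved below. Clearly, $m_0(0)=1$ and
$m_0(d-1)\le m_0(d)$. Since
$\Phi_m(2\eps)=e^{(m-1)\eps}(\cosh\eps)^{-M}$, formula \eqref{gen} gives
\begin{equation}\label{Js}
J_k(0,m-1)=2^ks_k(m).
\end{equation}
Put
$$
\kappa=\min_{\eps>0}\frac{1+e^\eps}\eps .
$$
The minimum is attained at $\eps_0=\ln\kappa$, whence
$\kappa(\ln\kappa-1)=1$.

\st{Proposition 2.2.}
a) {\it If $s_k(m)\ge0$ for all $k\le d$, then $s_k(m')>0$ for all $k\le d$
and $m'>m$.}

b) $m_0(d)\le\lceil\kappa d\rceil$.

c) {\it $m_0(d)/d\to\kappa$ as $d\to\infty$.}

\st{Proof.}
The equation $\Phi_m'+(e^\eps\Phi_m)'=m\Phi_m$ gives
$$
2s_k=m\,s_{k-1}-\sum_{j=1}^k\binom kj s_{k-j},\qquad s_0=1 .
$$
In particular, if $s_0,\dots,s_{k-2}\ge0$ and $s_{k-1}=0$, then $s_k<0$. So
the inequalities $s_0,\dots,s_d\ge0$ imply $s_0,\dots,s_{d-1}>0$. As long
as $s_0,\dots,s_{k-1}>0$, the ratios $q_i=s_i/s_{i-1}$ satisfy
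\begin{equation}\label{rec}
2q_k=m-\sum_{j=1}^k\binom kj\frac1{q_{k-1}q_{k-2}\cdots q_{k-j+1}},
\end{equation}
where the denominator contains $j-1$ factors.

a) The right-hand side of \eqref{rec} increases with $m$ and with each
$q_i$. By induction, $q_k(m')>q_k(m)\ge0$ for $k\le d$.

b) Let $m\ge\kappa d$ and $q=d/\eps_0$, so that $m\ge q(1+e^{\eps_0})$. If
$k\le d$ and $q_1,\dots,q_{k-1}\ge q$, then
$$
2q_k\ge m-q\bigl((1+1/q)^k-1\bigr)\ge m-q(e^{\eps_0}-1)\ge2q .
$$
Hence $s_1,\dots,s_d$ are positive.

c) Let $d\ge3$ and $m=m_0(d)$. By b), $m\le4d$. Comparing \eqref{rec}
termwise for consecutive $k$, we obtain by induction
$q_1\ge q_2\ge\dots\ge q_d\ge0$. We have $q_1\le2d$. The term $j=2$ of
\eqref{rec} for $k=d$ gives $q_{d-1}\ge\binom d2/m\ge d/16$.

Fix $l$ and let $d>l^2+1$. The product of the $l$ ratios $q_{k-l}/q_k$,
where $k=d-1-il$ and $0\le i<l$, is at most $q_1/q_{d-1}\le32$. Choose $k$
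for which the ratio is at most $32^{1/l}$, and put $\eps=d/q_{k-l}$. Then
$1/2\le\eps\le16$, and \eqref{rec} yields
$$
\frac md\ge\frac1\eps\Bigl(2\cdot32^{-1/l}
+\sum_{j=1}^l\binom kj\frac{\eps^j}{d^j}\Bigr).
$$
Let first $d\to\infty$, so that $k/d\to1$, and then $l\to\infty$. The
right-hand side tends to $(1+e^\eps)/\eps\ge\kappa$ uniformly on
$[1/2,16]$. Together with b), this proves c). \done

{\small
\pt{2.3. Comments.}
1) The proof of Lemma 2.1.a is the classical argument for Eulerian
polynomials.

2) The value $c=m-1$ corresponds to $\beta_1=\dots=\beta_d=0$, that is, to
the domains $|\zeta|^2<e^{-\mu|z|^2}$ in $\C^d\times\C^m$. Interlacing was
applied to these domains by Yamamori \cite{Yam}. By \eqref{Js} and Lemma
2.1.c, his threshold is $m_0(d)$. Thus Proposition 2.2 also gives its
asymptotics.
\par}

\section{Zeros on the imaginary axis}

{\it In this section we assume $m\ge m_0(d-1)$.}

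\pt{3.1. Motion of the real zeros.}

\st{Lemma 3.1.}
{\it There is $c_0\in(0,M)$ such that $x_j(c_0)<0<x_j(-c_0)$ for all $j$.}

\st{Proof.}
We have
$$
\frac d{d\eps}\bigl(e^{M\eps}(\cosh\eps)^{-M}\bigr)=M\,\Phi_{m+1}(2\eps).
$$
By \eqref{gen} and Proposition 2.2.a,
$$
J_k(0,M)=2^{k-1}M\,s_{k-1}(m+1)>0,\qquad 1\le k\le d .
$$
Hence $J_k(0,c_0)>0$ for all $k\le d$ if $c_0<M$ is close to $M$. By Lemma
2.1.c, all $x_j(c_0)$ are negative. The second inequality follows from
\eqref{sym}. \done

\smallskip

Thus each function $x_j$ vanishes at a unique point
$\gamma_j\in(-c_0,c_0)$. These points are distinct, so they are all the
zeros of the polynomial $J_d(0,\cdot)$. Put $\gamma=\max_j\gamma_j$.

\pt{3.2. Intersection of two curves.}

\st{Lemma 3.2.}
{\it If $y$ and $c$ are real and $y\ne0$, then $J_d(iy,c)\ne0$.}

\st{Proof.}
Consider two curves of degree $d$ in $\C^2$,
$$
J_d(x,c)=0\qquad\text{and}\qquad J_d(-x,c)=0 .
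$$
They have no common component. Indeed, both polynomials have constant
leading coefficients in $x$. Hence a common factor would have positive
degree in $x$ and a constant leading coefficient. It would give a common
zero for $c=c_0$, where the zeros of the first polynomial are negative and
those of the second are positive. By the B\'ezout theorem, the curves have
at most $d^2$ common points.

Take an ordered pair $(j,k)$ with $1\le j,k\le d$. By Lemma 3.1, the
function $x_j(c)+x_k(c)$ vanishes at some $c\in(-c_0,c_0)$. The point
$(x_j(c),c)$ lies on both curves. Since the zeros of $J_d(\cdot,c)$ are
simple, this point determines $j$ and $k$. We have found $d^2$ distinct
real common points. Therefore all common points are real.

If $J_d(iy,c)=0$ for real $y$ and $c$, then complex conjugation gives
$J_d(-iy,c)=0$. So $(iy,c)$ is a common point, and $y=0$. \done

\pt{3.3. Arbitrary parameters.}
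For $\eta>0$ put
$$
U=\{iy:\ y>0\}\ \cup\ \{x:\ |x|<\eta,\ \Im x>0\}.
$$

\st{Theorem 3.3.}
{\it If $\eta$ is sufficiently small, then $Q(x;\cc)\ne0$ whenever $x\in U$
and $\Im c_1,\dots,\Im c_d\ge0$. In particular, for real $\cc$ the only
possible zero of $Q(\cdot;\cc)$ on the imaginary axis is $x=0$.}

\st{Proof.}
Near $\gamma_j$ the function $x_j(c)$ has a holomorphic inverse
$\phi_j(x)$. It is real for real $x$, and $\phi_j'(0)<0$. Hence
$\Im\phi_j(x)<0$ in a small upper half-disc. For small $x$, the $d$
distinct numbers $\phi_j(x)$ are all the zeros of the monic polynomial
$J_d(x,\cdot)$.

Now let $x=iy$ move up the imaginary axis. By Lemma 3.2, the zeros of
$J_d(iy,\cdot)$ never meet the real axis. So they remain in the open lower
half-plane. Thus $J_d(x,c)\ne0$ for $x\in U$ and $\Im c\ge0$, and we apply
Theorem 1.2. The last assertion follows by complex conjugation. \done

\st{Corollary 3.4.}
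{\it If $c_1,\dots,c_d$ are real and greater than $\gamma$, then all zeros
of $Q(\cdot;\cc)$ satisfy $\Re x<0$.}

\st{Proof.}
Theorem 1.2 for the half-plane $\Re c>\gamma$ gives $Q(0;\cc)\ne0$. By
Theorem 3.3, there are no zeros on the imaginary axis when $\cc$ ranges in
the connected set $(\gamma,\infty)^d$. The leading coefficient in $x$ is
constant. Hence the number of zeros in the left half-plane is constant on
this set. At $\cc=(c_0,\dots,c_0)$ it equals $d$. \done

\pt{3.4. Monotonicity.}
For $\cc\in\R^d$, denote by $n_+(\cc)$ the number of zeros of
$Q(\cdot;\cc)$ with $\Re x>0$, counted with multiplicities. Denote by
$n_0(\cc)$ the order of vanishing at $x=0$.

\st{Proposition 3.5.} a) $n_0(\cc)\le1$.

b) {\it The function $2n_++n_0$ is nonincreasing in each $c_i$.}

\st{Proof.}
Fix $x\in U$ and all coordinates of $\cc\in\R^d$ except $c_i$. By Theorem
3.3, $Q$ is either a nonzero constant or an affine function of $c_i$ whose
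zero lies in the open lower half-plane. Hence
\begin{equation}\label{pick}
\Im\frac{\partial Q/\partial c_i}{Q}\le0,\qquad x\in U,\quad \cc\in\R^d .
\end{equation}

a) We use induction on $d$. Our assumption on $m$ is inherited by smaller
values of $d$, and the case $d=1$ is clear. Put
$R(x)=Q(x;c_1,\dots,c_{d-1})$. Then $Q=(L+c_d)R$ and
$\partial Q/\partial c_d=R$. The imaginary part of a function with a
multiple pole at $0$ changes sign in every upper half-disc. So by
\eqref{pick}, $R/Q$ has at most a simple pole at $0$. If $n_0\ge2$, this
forces $R(0)=0$. Then $0=Q(0)=-R'(0)$, and $R$ has a multiple zero at $0$.
This contradicts the induction hypothesis.

b) Let $A(y,\cc)$ be the continuous branch of $\arg Q(iy;\cc)$ on
$(0,\infty)\times\R^d$ that tends to $d\pi/2$ as $y\to\infty$. By
\eqref{pick}, it is nonincreasing in each $c_i$. It equals the sum of
$\arg(iy-\xi)$ over the zeros $\xi$ of $Q$. A summand lies in
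$(-\pi/2,\pi/2)$ if $\Re\xi<0$, lies in $(\pi/2,3\pi/2)$ if $\Re\xi>0$, and
equals $\pi/2$ if $\xi=0$. The zeros are symmetric with respect to the real
axis. Therefore
$$
\lim_{y\to+0}A(y,\cc)=\frac\pi2\bigl(2n_+(\cc)+n_0(\cc)\bigr),
$$
and b) follows. \done

\section{Large fibers. Threshold and critical exponent}

In this section $D$ is any bounded homogeneous domain of dimension $d$.

\pt{4.1. The threshold.}

\st{Theorem 4.1.}
{\it If $m\ge m_0(d)$, then $D(m,\mu)$ is a Lu Qi-keng domain for every
$\mu>0$. If $m<m_0(d)$, then the Bergman kernel of $D(m,\mu)$ has zeros for
all sufficiently large $\mu$.}

\st{Proof.}
Let $m\ge m_0(d)$. By Proposition 2.2.a, formula \eqref{Js}, and Lemma
2.1.c, we have $x_j(m-1)\le0$ for all $j$. The functions $x_j$ decrease,
hence $\gamma\le m-1$. By \eqref{HQ}, all $c_i(\mu)$ are greater than
$m-1$. It remains to apply Corollary 3.4.

Let $m<m_0(d)$. By \eqref{Js} and Lemma 2.1.c, the polynomial
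$J_d(\cdot,m-1)$ has a positive zero. This polynomial is the limit of
$Q(\cdot;\cc(\mu))$ as $\mu\to\infty$. Hence $Q(\cdot;\cc(\mu))$ has a zero
with $\Re x>0$ for large $\mu$. \done

\pt{4.2. The critical exponent.}
The expression
$$
P_m(\mu)=\mu^d\,Q(0;\cc(\mu))
$$
is a polynomial in $\mu$, and $P_m(0)=\prod2\alpha_i\ne0$.

\st{Theorem 4.2.}
{\it Let $m_0(d-1)\le m<m_0(d)$. Then $P_m$ has a positive root. Denote the
least one by $\mu_m$. The domain $D(m,\mu)$ is a Lu Qi-keng domain if and
only if $\mu\le\mu_m$.}

\st{Proof.}
Let $\iota(\mu)$ be the value of $2n_++n_0$ at $\cc(\mu)$. By Proposition
3.5, $\iota$ is nondecreasing, and the Lu Qi-keng property is equivalent to
$\iota(\mu)\le1$. By Corollary 3.4, $\iota(\mu)=0$ for small $\mu$. By
Theorem 3.3, $\iota$ is locally constant outside the roots of $P_m$. By
Theorem 4.1, it is not identically zero. So $\mu_m$ exists, and $\iota=0$
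on $(0,\mu_m)$.

By continuity of the zeros, $n_+=0$ at $\mu_m$, whence $\iota(\mu_m)=1$.
For $\mu$ slightly greater than $\mu_m$ we have $n_0=0$. Then $\iota(\mu)$
is even and at least $1$. Thus $\iota\ge2$ for all $\mu>\mu_m$. \done

\st{Example.}
For $d=2$,
$$
Q=M(M+1)x^2+M(c_1+c_2)x+c_1c_2-M .
$$
For the ball in $\C^2$ we have $\alpha_1=1$, $\alpha_2=2$. We recover the
values $\mu_1=2$, $\mu_2=4$ and the threshold $3$ found in \cite{DA}.

\section{Small fibers. Bases of high rank}

\pt{5.1. Two necessary conditions.}
Put $u_i=m+\beta_i$. For a nonempty subset $I\subset\{1,\dots,d\}$ define
$$
\tau=\sum_{i=1}^d\ln\Bigl(1+\frac1{u_i}\Bigr),\qquad
\tau'=\sum_{i\in I}\ln\Bigl(1+\frac1{u_i}\Bigr),\qquad
\sigma=\sum_{i\in I}\frac1{u_i^2}.
$$

\st{Lemma 5.1.} {\it Let $D(m,\mu)$ be a Lu Qi-keng domain. Then}

a) $e^\tau\le1+2d/m$;

b) {\it if $\tau'\ge\tau/2$, then
$(1-e^{-\tau'})^2\le34^2\,m\,\sigma\,e^{2(\tau-\tau')}$.}

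\st{Proof.}
Write $\lambda=e^\tau$ and $\lambda'=e^{\tau'}$. The coefficients $h_k$ of
the series \eqref{H} satisfy
\begin{equation}\label{hk}
(k+1)h_{k+1}=(k+M)\lambda_kh_k,\qquad
\lambda_k=\prod_{i=1}^d\Bigl(1+\frac1{u_i+k}\Bigr).
\end{equation}
The derivative of $\ln(1+1/u)$ is at least $-1/u^2$. Hence
\begin{equation}\label{lam}
\lambda'(1-k\sigma)\le\lambda'e^{-k\sigma}\le\lambda_k\le\lambda .
\end{equation}
For $0<t<1$, denote by $\mathbb E$ the expectation with respect to the
distribution $h_kt^k/H_m(t)$ on the integers $k\ge0$. Put
$n(t)=\mathbb E\,k=tH_m'(t)/H_m(t)$. By \eqref{HQ},
\begin{equation}\label{f}
f(t):=\frac{(1-t)^3}{t(1+t)}\Bigl(n(t)-\frac{Mt}{1-t}\Bigr)
=\frac{2Q'(x)}{xQ(x)} .
\end{equation}
By assumption, all zeros of $Q$ satisfy $\Re x\le0$.

a) Letting $t\to0$ in \eqref{f}, we get $M(\lambda-1)=2Q'(1)/Q(1)\le2d$.

b) A real zero $-v$ and a pair of zeros $-v\pm iw$, where $v\ge0$,
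contribute to $Q'/(xQ)$ the terms
$$
\frac1{x(x+v)}\qquad\text{and}\qquad\frac{2(1+v/x)}{(x+v)^2+w^2}.
$$
Both decrease for $x>0$. Hence $f$ decreases on $(0,1)$. We compare its
values at the points $t_1=\lambda^{-2}$ and $t_2=1/\lambda'>t_1$. Put
$B=1-1/\lambda$ and $B'=1-1/\lambda'$. Since $\tau\le2\tau'$, we have
$B\le2B'$.

By \eqref{hk} and \eqref{lam}, $n(t)\le t\lambda(n(t)+M)$. Therefore
$n(t_1)\le M/(\lambda-1)$, and
$$
f(t_2)\le f(t_1)\le M\,\frac{(\lambda^2-1)^2}{\lambda(\lambda^2+1)}
\le2M\lambda B^2 .
$$
For $n=n(t_2)$ this gives
\begin{equation}\label{up}
n+M\le\frac M{B'}+\frac{4M\lambda B^2}{\lambda'B'^{\,3}}
\le\frac{17M\lambda}{B'\lambda'}\le\frac{34\,m\,\lambda}{B'\lambda'} .
\end{equation}
On the other hand, the Jensen inequality, \eqref{hk}, and \eqref{lam} give
at $t=t_2$
$$
\frac n{n+m}\ge\mathbb E\,\frac k{k+m}=t_2\,\mathbb E\,\lambda_k
\ge1-\sigma n .
$$
Hence $m\le\sigma n(n+m)\le\sigma(n+M)^2$. It remains to substitute
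\eqref{up}. \done

\pt{5.2. Kernels that vanish for all exponents.}

\st{Theorem 5.2.}
{\it There is an absolute constant $\delta>0$ with the following property.
Let $D$ be an irreducible bounded symmetric domain of rank $r$, and let
$m\le\delta r^2$. Then the Bergman kernel of $D(m,\mu)$ has zeros for every
$\mu>0$.}

\st{Proof.}
Suppose that $D(m,\mu)$ is a Lu Qi-keng domain. We must bound $K=r^2/m$ by
an absolute constant. We may assume $K\ge1$ and $r\ge4$. Then
$a\in\{1,2,4\}$.

{\it Step 1. Roots of the Hua polynomial.}
By \eqref{hua}, the numbers $\alpha_i$ form $r$ rows
$$
1+(j-1)a/2+l,\qquad 0\le l\le b+(r-j)a,\qquad j=1,\dots,r .
$$
Let $h=1+b+(r-1)a$ be the length of the first row. Then $h\ge r$ and
$d\le rh$. Put
$$
\ell=\ln\Bigl(1+\frac h{2r}\Bigr)>\frac25,\qquad
I=\{i:\ \alpha_i\ge r/160\}.
$$
We claim that
\begin{equation}\label{sums}
\sum_{i=1}^d\frac1{\alpha_i}\ge\frac{r\ell}2,\qquad
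\sum_{i\notin I}\frac1{\alpha_i}\le\frac r{40},\qquad
\sum_{i\in I}\frac1{\alpha_i^2}\le320 .
\end{equation}
A row with $j\le(r+1)/2$ starts at a number $\le r$ and has length
$\ge h/2$. So it contributes at least $\ell$ to the first sum, and there
are at least $r/2$ such rows. Next, the $\alpha_i$ lie in
$\frac12\mathbb Z$, and a value $\alpha$ occurs at most $2\alpha$ times. At
most $r/80$ values are less than $r/160$. This gives the second inequality.
Finally, $\sum_{l\ge0}(y+l)^{-2}\le2/y$ for $y\ge1$. So each row
contributes at most $320/r$ to the third sum.

By \eqref{sums}, the indices $i\notin I$ carry at most the fraction
$1/(20\ell)\le1/8$ of $\sum1/\alpha_i$. In particular,
$\sum_{i\in I}1/\alpha_i\ge r\ell/4$.

{\it Step 2. Estimates independent of $\mu$.}
Since $u_i\ge1$, we have $1/(2u_i)\le\ln(1+1/u_i)\le1/u_i$. The ratio
$\alpha_i/u_i$ increases with $\alpha_i$. So the indices $i\notin I$ also
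carry at most the fraction $1/(20\ell)$ of $\sum1/u_i$. Hence
\begin{equation}\label{tt}
\tau-\tau'\le\frac\tau{10\ell}\le\frac\tau4 .
\end{equation}
Let $p_k(s)=\sum_{i\in I}(s+\beta_i)^{-k}$ for $s\ge0$. The logarithmic
derivative of $p_2/p_1^2$ is $2p_2/p_1-2p_3/p_2$. It is nonpositive by the
Cauchy--Schwarz inequality. Comparing $s=m$ with $s=0$, we obtain
\begin{equation}\label{sig}
\sigma\le\frac{p_2(0)}{p_1(0)^2}\,p_1(m)^2
\le\frac{320}{(r\ell/4)^2}\,(2\tau')^2 .
\end{equation}

{\it Step 3. Conclusion.}
Substitute \eqref{tt} and \eqref{sig} into Lemma 5.1.b, and use
$1-e^{-\tau'}\ge\tau'/(1+\tau)$. We get
$$
K\le C_1\Bigl(\frac{1+\tau}\ell\Bigr)^2e^{\tau/(5\ell)}
$$
with an absolute constant $C_1$. By Lemma 5.1.a,
$$
e^\tau\le1+\frac{2rh}m=1+4K\,\frac h{2r}\le4Ke^\ell .
$$
Thus $\tau/\ell\le1+\frac52\ln4K$, and
$$
K\le C_2\,(1+\ln K)^2\sqrt K
$$
with an absolute constant $C_2$. Hence $K$ is bounded. \done

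{\small
\pt{5.3. Comments.}
1) For every fixed $m$, Theorem 5.2 disproves (II) for all bases of
sufficiently large rank: the set of Lu Qi-keng exponents is empty.

2) In general the rank cannot be replaced by the dimension. If $D$ is a
Euclidean ball, then $D(m,1)$ is again a ball, and its kernel has no zeros.

3) For the domains of square, symmetric, and skew-symmetric matrices we
have $d\le3r^2$. For these series, Theorems 4.1 and 5.2 show that the least
$m$ for which $D(m,\mu)$ is a Lu Qi-keng domain lies between $\delta d/3$
and $\lceil\kappa d\rceil$, for every $\mu$. In particular, the order $r^2$
in Theorem 5.2 is sharp.
\par}

\end{document}
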